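# Ohmic flow and finite memory of driven vortex matter at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the restricted occupancy model of driven vortices show memory effects and suggest a vanishing critical current at one temperature and one sample size. We prove that the critical current vanishes at every $T>0$, for any bounded pinning landscape and any summable interaction. The voltage per mobile bond is Ohmic within factors independent of sample size and history, and our bound on the total voltage is optimal. We also bound the lifetime of the Bean profile and establish a small-drive plateau of the relaxation time at all temperatures. The proofs use a simple exclusion process hidden in the model.

---

The response of a type II superconductor to a current depends on how it was driven before [1]. Jensen and Nicodemi [2] reproduced this behaviour in Monte Carlo simulations of the restricted occupancy model (ROM). They attributed its "imperfect memory" to a relaxation time that appears to level off at small drive. From this plateau, seen at $T=1$ with $L=32$, they inferred that the asymptotic critical current $I_c$ is zero. They left room for $I_c>0$ below an ideal glass transition $T_c$. Fits to the creep time are compatible with $T_c=0$, but also with positive values [3]. Scaling arguments and simulations for other two-dimensional vortex models favour $T_c=0$ [4].

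The closest rigorous results we know do not control the I-V characteristic. Spohn and Yau bounded the linear-response conductivity of lattice gases from below [5], and Quastel treated diffusion with site disorder [6]. Maes, Redig and Verschuere proved, without a quantitative bound, that irreversible translation-invariant steady states produce entropy [7]. General bounds on entropy production [8] involve the unknown currents or distribution. Here we obtain bounds at finite drive, for each landscape, at all temperatures and sizes.

We take an $L\times L$ lattice, $L\ge4$, periodic in $y$. Cell $i=(x_i,y_i)$ holds $n_i\in\{0,\dots,N\}$ vortices, with $N=N_{c2}$. The energy is

$$\mathcal H=\tfrac12\sum_{ij}n_iA_{ij}n_j-\sum_i b_in_i ,$$

where $b_i$ contains the self energy, the pinning and the chemical potential of the reservoir. We assume only that $|b_i|\le b$ and $|A_{ij}|=|A_{ji}|\le \bar A(|i-j|)$, with $A$ symmetric and $\sum_{z\in\mathbb Z^2}\bar A(|z|)=a<\infty$. This covers the couplings of [2] and the untruncated London interaction. Adding or removing a vortex changes $\mathcal H$ by at most $\Delta=(N+2)a+b$.

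Time is continuous. A hop from a nonempty cell to a neighbouring non-full cell has rate

$$w=\min\{1,\exp[-(\delta\mathcal H-\epsilon I)/T]\},$$

with $\epsilon=\pm1$ along $\pm y$ and $\epsilon=0$ otherwise. We model the reservoir by insertions and removals at $x=1$ and $x=L$, with the same rule and $\epsilon=0$.

Let $Q(t)$ be the net number of hops along $+y$, and $W=\int I\,dQ$ the work. Brackets denote thermal averages at fixed pinning. The mean displacement per cell is $d(t)=\langle Q\rangle/L^2$, and the voltage, normalised as in [2], is $V=L\dot d$. With $\pi\propto e^{-\mathcal H/T}$ and $p_t$ the law at time $t$, the excess free energy per cell is $Th(t)$, where $h=L^{-2}\sum_np_t\ln(p_t/\pi)$. We abbreviate

$$E=I/T,\qquad \lambda=e^{-|E|/2},\qquad \theta=\tfrac12e^{-\Delta/T},\qquad s=\ln(N+1)+N\Delta/T .$$

Then $\pi(n)\ge e^{-sL^2}$, so $0\le h\le s$.

Set $\chi_{ij}=0$ if cells $i$ and $j$ are both empty or both full, and $\chi_{ij}=1$ otherwise. The bond from $i$ to $i+\hat y$ is *mobile* if $m_i=\chi_{i,i+\hat y}=1$, and $m=\sum_im_i$. This notion ignores energy: a deeply pinned vortex with room to hop counts as mobile.

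Below, $c$ and $C$ are positive constants that never depend on $L$, $t$, $I$ or the arrangement of the pins. They may depend on $N$, $T$, $b$, $\bar A$ and an arbitrary fixed ceiling $E_0\ge1$ on $|E|$.

Our first result is a flux-flow law.

**(A)** *Let $\gamma=2^{-18}e^{-11\Delta/T}$. For every initial state and every piecewise constant $I(t)$,*

$$\Big\langle \exp\Big[-\frac{W}{2T}+\gamma\int_0^t(1-\lambda)^2m\,dt'\Big]\Big\rangle\le e^{sL^2/2},\tag{1}$$

$$\Big\langle \exp\Big[\frac{W}{2T}-2\int_0^t(\cosh E-1)\,m\,dt'\Big]\Big\rangle\le e^{sL^2/2}.\tag{2}$$

By Jensen's inequality, the steady state at any $I>0$ has $LV\ge2\gamma(1-\lambda)^2\langle m\rangle/E$. For $0<I\le T$ it obeys

$$\frac\gamma4\,\frac IT\;\le\;\frac{LV}{\langle m\rangle}\;\le\;3\,\frac IT .\tag{3}$$

The activation energy for flow thus stays below $11\Delta+O(T)$ as $I\to0$, as in thermally assisted flux flow [9]. Whenever a fixed fraction of the bonds is mobile, $V/L$ is bounded above and below by multiples of $I$. By Markov's inequality, (1) and (2) also constrain single runs, up to exponentially rare exceptions.

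The second result needs no information on $m$.

**(B)** *Let $0<E\le E_0$ be constant. From any initial state,*

$$\frac1t\int_0^tV\,dt'\ \ge\ c\min\{1,LE\}-\frac{sL}{Et}.\tag{4}$$

*If initially $\langle n_i(N-n_j)\rangle\ge\delta>0$ for all $i\neq j$, then also*

$$d(t)\ \ge\ c_\delta\min\{Et,\ \sqrt t+t/L\}-h(0)/E .\tag{5}$$

Equation (4) gives $I_c=0$ at every $T>0$, uniformly in $L$. An equilibrium start satisfies the hypothesis of (5) with $\delta=\theta^2$ and $h(0)=0$. The displacement then diverges with time even if $L\to\infty$ is taken first.

The saturation in (4) cannot be removed.

**(C)** *For $N=1$, $A=0$ and any $T>0$, there is a two-valued landscape, of depth independent of $L$, with the following property. For all $0<E\le E_1$ and all large $L$ divisible by four, the steady voltage satisfies $V\le20$. Here $E_1>0$ is independent of $L$.*

Together with (3), this shows that $\min\{1,LE\}$ is the true worst-case order of the voltage. In this landscape the drive leaves all but a fraction $O(1/LE)$ of the cells empty or full.

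The last result concerns memory. We probe the Bean profile by $\Phi=L^{-2}\sum_i\phi(x_i)n_i$, where $\phi(1)=\phi(L)=0$ and $|\phi(x+1)-\phi(x)|\le1/L$.

**(D)** *For any initial state and any protocol with $|I(t)|\le \bar ET$,*

$$\langle|\Phi(t)-\Phi(0)|\rangle\le L^{-1}\sqrt{8st+4\bar E^2t^2},\tag{6}$$

*and for every $\delta>0$,*

$$h(t)\le\delta+s\,e^{-t/(C_\delta L^2)}+C_\delta(\bar EL)^2 .\tag{7}$$

*Let $\tau_\delta$ be the time after which $h\le\delta$ for all initial states. If $\delta<\theta/32$ and $\bar EL$ is below a positive constant depending on $\delta$, then $cL^2\le\tau_\delta\le C_\delta L^2$.*

By (6), a pause at drive $I_1$ preserves the profile if it is much shorter than $\min\{L^2/s,\,LT/I_1\}$. By (7), the stored free energy is released on the scale $L^2$ at small drive. So the plateau exists at every $T>0$, and $\tau_\delta/L^2$ diverges at no positive temperature.

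We now derive these statements. The essential step is to find cells on which the equilibrium measure is that of a simple exclusion process.

Given $n$, choose $k_i\in\{n_i-1,n_i\}$ by independent fair coins, and put $\sigma_i=n_i-k_i\in\{0,1\}$. At fixed $k$,

$$\mathcal H(k+\sigma)=\mathcal H(k)+\sum_if_i\sigma_i+\sum_{i<j}A_{ij}\sigma_i\sigma_j,\qquad |f_i|\le\Delta-a .$$

Following Edwards and Sokal [10], *cut* each term $g$ of these two sums independently, with probability $e^{-(g_{\max}-g(\sigma))/T}$. Here $g_{\max}$ is its maximum over binary $\sigma$. Let $\omega$ record $k$ and the cuts, and let $\nu(n,\omega)$ be the joint law when $n$ has law $\pi$.

For a cut term, this probability cancels the $\sigma$-dependence of the Boltzmann factor. Call $i$ *free* if $0\le k_i\le N-1$ and all terms containing $\sigma_i$ are cut. At fixed $\omega$, the weight $\nu$ is therefore invariant under flips and permutations of the free $\sigma_i$.

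Free cells are frequent whatever $n$ is. Realise the cuts by independent uniform variables $U_i,U_{ij}$, and prescribe values $k_i^*\in\{n_i-1,n_i\}\cap[0,N-1]$. The event

$$F_i=\{k_i=k_i^*,\ \ U_i\le e^{-(\Delta-a)/T},\ \ U_{ij}\le e^{-|A_{ij}|/T}\text{ for all }j\ne i\}$$

makes $i$ free. We have $P(F_i)\ge\theta$ and $P(F_i\cap F_j)\ge\theta^2$.

Finner's inequality [11] states that $\langle\prod f_i\rangle\le\prod\langle f_i^2\rangle^{1/2}$ for nonnegative functions of independent variables, if each variable enters at most two of the functions. Apply it to the indicators of the complements of the $F_i$. Given $n$, any $g$ specified cells are all non-free with probability at most $q^g$, where $q=\sqrt{1-\theta}$.

Next we compare jumps between free cells with actual hops. For a function $\psi(n)\geq0$, write $[O]=\sum_n\pi\psi^2O$ and

$$\mathcal D(\psi)=\sum_{\{n,n'\}}\Big(\sqrt{\pi(n)w(n,n')}\,\psi(n)-\sqrt{\pi(n')w(n',n)}\,\psi(n')\Big)^2 .$$

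Take $E\ge0$; the other sign follows by reflection. Primes will denote values at $n'$. A forward hop $n\to n'$ contributes at least $\min(\pi,\pi')(\psi-\lambda\psi')^2$ to $\mathcal D$. Let $\mathcal D^0$ be the form at $I=0$, and $\mathcal D^0_\Gamma$ its part along a straight lattice path $\Gamma$.

Consider consecutive free cells $u,v$ on an oriented such path, with $\sigma_u=1$ and $\sigma_v=0$. Let $n^{uv}$ be $n$ with one vortex moved from $u$ to $v$. We claim that, for any $0<\lambda\le1$,

$$\sum_{n,\omega}\nu\sum_{(u,v)}\big(\psi(n)-\lambda\psi(n^{uv})\big)_+^2\le K\sum_{\text{forward hops on }\Gamma}\min(\pi,\pi')(\psi-\lambda\psi')^2,\tag{8}$$

with $K=2^{15}e^{9\Delta/T}$. For $\lambda=1$ the positive part may be dropped.

To prove this, let $g$ be the distance from $u$ to $v$. Put $z_0=u$, and let $z_1,z_2,\dots,v$ be the subsequent non-full cells. Move a vortex from $z_{l-1}$ to $z_l$ by hopping across the intervening bonds, starting with the last one. Doing this for $l=1,2,\dots$ uses each of the $g$ bonds once, in the forward direction.

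Every intermediate configuration is $n$ with at most two vortices added and two removed. Its weight is therefore at least $e^{-4\Delta/T}\pi(n)$. Given a hop and $(u,v)$, there are at most $g^2$ possible $n$, because $z_{l-1}$ and $z_l$ determine $n$. Along the sequence,

$$\psi_0-\lambda\psi_g\le\sum_{l=1}^g(\psi_{l-1}-\lambda\psi_l),$$

since $\psi\ge0$. Cauchy–Schwarz costs a factor $g$, and a bond lies in at most $g$ intervals of length $g$. The $g-1$ interior cells are non-free with probability at most $q^{g-1}$. Hence (8) holds with the constant

$$e^{4\Delta/T}\sum_{g\ge1}g^4q^{g-1}\le24\,e^{4\Delta/T}(2/\theta)^5\le K .$$

The same proof allows $u$ to be the reservoir, regarded as a cell at $x=0$ that is never empty.

Now apply (8) to the periodic lines along the drive. Let $Z=\sum\nu\sum_{(u,v)}\psi(n)^2$, summed over all these lines. Exchanging $\sigma_u$ and $\sigma_v$ preserves $\nu$, and a cyclic binary word has as many pairs 10 as pairs 01. Therefore

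$$\sum\nu\sum_{(u,v)}\psi(n^{uv})^2=Z .$$

By the triangle inequality, the summed left side of (8) is at least $(1-\lambda)^2Z$.

With probability at least $\theta^2$, a mobile bond joins two free cells with different $\sigma$. Thus $Z\ge\theta^2[m]/2$. Since $\theta^2/2K=\gamma$, we reach the central inequality

$$\mathcal D(\psi)\ \ge\ \gamma(1-\lambda)^2[m].\tag{9}$$

It holds for every $\psi$, so no knowledge of the steady state is needed.

To pass to the dynamics, we weight trajectories at the symmetric point of the fluctuation theorem [12]. Let $\xi(n,n')$ be antisymmetric, and suppose that a function $R(n)$ satisfies

$$\Big[R+\sum_{\text{allowed }n'}(\cosh\xi(n,n')-1)\Big]\le\mathcal D(\psi)$$

for all $\psi\ge0$. Both $\xi$ and $R$ may change with the drive. Then

$$\Big\langle\exp\Big(-\frac W{2T}+\sum_{\rm jumps}\xi+\int_0^t R\,dt'\Big)\Big\rangle\le e^{sL^2/2}.\tag{10}$$

Indeed, write the contribution of trajectories ending at $n$ as $\pi(n)\psi_t(n)$. Put $\alpha^2=\pi w(n,n')$ and $\alpha'^2=\pi'w(n',n)$, so that $\alpha^2=e^{\epsilon E}\alpha'^2$. The weighted master equation gives

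$$\tfrac12\frac d{dt}\sum\pi\psi_t^2=-\mathcal D+[R]+\sum_{\{n,n'\}}2\alpha\alpha'\psi\psi'(\cosh\xi-1)\le0,$$

because $2\alpha\alpha'\psi\psi'\le\pi\psi^2+\pi'\psi'^2$. Finally,

$$\sum\pi\psi_t\le\Big(\sum\pi\psi_0^2\Big)^{1/2}\le e^{sL^2/2}.$$

Taking $\xi=0$ and using (9) gives (1). Taking $\xi=\epsilon E$ gives (2), as at most $2m$ hops along $\pm y$ are allowed. This proves (A).

For (B) we must show that immobility is itself costly. The identity $\psi-\psi'=(\psi-\lambda\psi')-(1-\lambda)\psi'$ and (9) yield

$$E^2[m]+\mathcal D^0\le C\mathcal D.\tag{11}$$

For the endpoints $i,j$ of a straight path $\Gamma$ of length $\ell$, we also have a long-jump estimate of the kind used in [5,6]:

$$\sum_{n:\,n_i>0,\,n_j<N}\pi(n)\big(\psi(n^{ij})-\psi(n)\big)^2\le C\ell\,\mathcal D^0_\Gamma .\tag{12}$$

To see this, pay a factor $\theta^{-2}$ to make $i$ and $j$ free with $\sigma_i=1$, $\sigma_j=0$. Their exchange is a product of exchanges of consecutive free cells. At most $\ell$ different ones occur, each at most twice, and each preserves $\nu$. The triangle inequality and (8) with $\lambda=1$ give (12). If $i$ is the reservoir, the first exchange is replaced by a flip of the first free cell.

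Suppose $\chi_{ij}=1$ but $m_i=m_j=0$. Then one of the two cells is full and the other empty, and transferring a vortex between them makes $m_i=1$. Similarly, if $m_j=0$, adding or removing a vortex at $j$ makes $m_j=1$. These maps have bounded multiplicity and change $\pi$ by bounded factors. Using $\psi^2\le2\psi'^2+2(\psi-\psi')^2$ and (12), we obtain

$$[\chi_{ij}]\le C\big([m_i]+[m_j]+\ell\mathcal D^0_\Gamma\big),\qquad [1]\le C\big([m_j]+x_j\mathcal D^0_\Gamma\big).\tag{13}$$

In the second inequality, $\Gamma$ joins $j$ to the left reservoir.

Let $r=\lceil1/E\rceil$. Summing the second inequality over $x_j\le\min(L,r)$ and using (11) gives

$$\mathcal D\ge cLE\min\{1,LE\}\,[1].\tag{14}$$

Summing the first gives $\sum_i[\chi_{i,i+z}]\le C\mathcal D/E^2$ for displacements $z$ along an axis with $|z|\le r$. Since $\chi_{ik}\le\chi_{ij}+\chi_{jk}$, we can chain such steps. For every $z$,

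$$\sum_i[\chi_{i,i+z}]\le C(1+E|z|)\,\mathcal D/E^2 .\tag{15}$$

Write $J=LV$, and let $F=p_t(n)w(n,n')$ and $F'=p_t(n')w(n',n)$. The entropy balance reads

$$L^2\dot h=EJ-\mathcal P,\qquad \mathcal P=\sum_{\{n,n'\}}(F-F')\ln\frac F{F'}\ge4\mathcal D\big(\sqrt{p_t/\pi}\big).\tag{16}$$

Define $S(t)=(EL^2)^{-1}\int_0^t\mathcal P\,dt'$, so that $d=S+(h(t)-h(0))/E$. By (14), $\dot S\ge c\min\{E,1/L\}$. This proves (4).

For (5) we show that large empty or full domains cannot form without flow. Balancing dissipation against a transport distance in this way is an idea of Kohn and Otto [13].

For $10\le\ell\le L$, place $\lfloor L/\ell\rfloor^2$ disjoint $\ell\times\ell$ squares $B$ in the sample. Let $u_B(i)$ be the distance from $i\in B$ to the outermost layer of $B$, and zero outside $B$. Define the filling

$$\rho_B=\frac{\sum_i u_B(i)n_i}{N\sum_i u_B(i)} ,$$

and denote averages over squares by a bar.

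For any choice of signs, let $\xi$ be the jump of $\kappa E\sum_B\pm\sum_iu_B(i)n_i$. Then $|\xi|\le\kappa E$, and $\xi=0$ for reservoir moves. By (15) with $|z|=1$, the hypothesis of (10) holds with $R=0$ for a small constant $\kappa$. Sum (10) over the at most $2^{L^2}$ choices of signs and apply Jensen's inequality. Since $\sum_i u_B(i)\ge c\ell^3$,

$$\overline{\langle|\rho_B(t)-\rho_B(0)|\rangle}\le C\,\frac{d+1/E}{\ell}\le C\,\frac{S+1/E}{\ell}.$$

Initially $\langle\rho_B(1-\rho_B)\rangle\ge\delta/2N^2$. Choose $\ell=\lceil C_\delta(S(t)+1/E)\rceil$ with $C_\delta$ large. If $\ell\le L$, then at time $t$

$$\overline{\langle\rho_B(1-\rho_B)\rangle}\ge\delta/4N^2 .$$

On the other hand, $\rho_B(1-\rho_B)\le C\ell^{-4}\sum_{i,j\in B}\chi_{ij}$. Equations (15) and (16) then give $\dot S\ge c_\delta/\ell$. If $\ell>L$, the same bound follows from (14). In both cases

$$\dot S\ge\frac{c_\delta}{S+1/E},$$

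so $S\ge c_\delta\min\{Et,\sqrt t\}$. Combining this with $S\ge c\min\{Et,t/L\}$ proves (5).

We turn to the memory bounds (D). Suppose $\bar E\le2$, and take $0<\kappa\le1$. In (10), choose $\xi=\epsilon E/2$ on hops along $y$, which cancels the work term. On hops along $x$, let $\xi$ be the jump of $\pm\kappa L^3\Phi$. We may take $R=-2L^2(\kappa^2+\bar E^2/4)$. Adding the two signs and applying Jensen's inequality gives

$$\kappa L\langle|\Phi(t)-\Phi(0)|\rangle\le s+\bar E^2t/2+2\kappa^2t .$$

Optimising over $\kappa$ yields (6). If the optimum exceeds 1, or if $\bar E>2$, then (6) follows from the bound $2t/L$ obtained by counting hops.

For (7), use (16) as in the entropy method of [14]. A hop along $y$ contributes to $L^2\dot h$ at most

$$E(F-F')-4(\sqrt F-\sqrt{F'})^2\le E^2(F+F')/8 .$$

Hence

$$\dot h\le-4\mathcal D_x/L^2+\bar E^2/4,\tag{17}$$

where $\mathcal D_x$ is the part of $\mathcal D(\sqrt{p_t/\pi})$ from hops along $x$ and reservoir moves.

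Divide the sample into rectangles with sides between $\ell$ and $2\ell$, making no division if $L<2\ell$. The couplings between different rectangles have total absolute energy at most $\eta_\ell L^2$, where $\eta_\ell\to0$ by summability. Dropping them turns $\pi$ into a product measure.

Relative to a product measure, the entropy is at most the sum of the conditional relative entropies of the rectangles given their complements. This follows from the chain rule and convexity. Restoring the couplings on both sides costs at most $6\eta_\ell L^2/T$.

Each conditional measure of $\pi$ has a bounded number of states, with weights bounded below. It therefore obeys a logarithmic Sobolev inequality for single insertions and removals, with a constant $C_\ell$. By the reservoir form of (12), the insertion forms of all cells sum to at most $CL^2\mathcal D_x$. Thus

$$h\le6\eta_\ell/T+C_\ell\mathcal D_x .$$

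Inserting this in (17), with $\ell$ large, proves (7) and the upper bound on $\tau_\delta$.

For the lower bound, take $\phi(x)=\min(x-1,L-x)/L$, whose mean is at least $1/8$. Under $\pi$, each cell is occupied with conditional probability at least $\theta$. So

$$\sum_n\pi e^{-L^2\Phi}\le\prod_i\big(1-\theta(1-e^{-\phi(x_i)})\big)\le e^{-\theta L^2/16}.$$

The variational formula for entropy gives $h\ge\theta/16-\langle\Phi\rangle$. From an empty start with $\bar EL\le1$, (6) keeps $\langle\Phi\rangle\le\theta/32$ up to time $cL^2$. This completes (D).

It remains to construct the landscape in (C). It is a herringbone pattern, related to the ratchets proposed for removing flux [15]. Let $\zeta(x)=\min(x-1,L-x)$ and write

$$y-\zeta(x)=2j+\iota,\qquad \iota\in\{0,1\}.$$

Cells with equal $j$ form a channel, which climbs like a staircase from each edge to the centre. Even channels have pinning depth $U$, and odd channels have depth zero. We work in the steady state with $E\le1$, so that $\mathcal P=EJ$.

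Assign to each cell the height $\zeta(x)+\iota$. Inside a channel, a hop changes the height by exactly $\epsilon$. Between channels, the change differs from $\epsilon$ by $\pm2$. Edge cells have height 0 or 1. Stationarity of the total height therefore gives

$$J\le2\sum_{\rm between}|J_e|+2L,$$

where $J_e$ is the mean current on bond $e$.

Let $X$ and $X'$ be the total mean hopping rates between and inside channels. The inequality $(F-F')\ln(F/F')\ge(F-F')^2/(F+F')$ gives

$$\sum_{\rm between}|J_e|\le\sqrt{EJX},\qquad \sum_{\rm inside}|J_e|\le\sqrt{EJX'} .$$

It follows that

$$J\le4EX+4L.\tag{18}$$

Let $Y$ be the mean number of bonds along $y$, inside channels, with the lower cell empty and the upper cell occupied. The current on a bond inside a channel is the difference of the two mean densities. For bonds along $y$, one adds $1-e^{-E}$ times the probability of that pattern. Summing along the $L$ half-channels, the density differences telescope, and

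$$EY/2\le L+\sqrt{EJX'} .\tag{19}$$

We now compare $X$ and $X'$ with $Y$. Around any bond, take a window of two adjacent channels and $M$ consecutive columns. Condition $\pi$ on the outside and on the vortex number in the window. Let $O$ count the above pattern on the two bonds along $y$, one in each channel, in the column of the given bond.

Let there be $l$ holes in the deep channel and $k$ vortices in the shallow one. Then $l-k$ is fixed, and the weights are proportional to $\binom{2M}l\binom{2M}ke^{-Uk/T}$. In this measure,

$$\langle O\rangle=\frac{\langle l(2M-l)+k(2M-k)\rangle}{2M(2M-1)} .$$

The undriven hopping rate of a bond inside a channel has mean at most $2\langle O\rangle$. For a bond between the channels the mean is $2\langle lk\rangle/(2M)^2$. As $U\to\infty$, the ratio of the latter to $\langle O\rangle$ tends to $1/2M$ if $l=k$, and to zero otherwise. Both vanish for an empty or full window. Fix $U$ so that the ratio is at most $1/M$ in all sectors.

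These comparisons transfer to the steady state. If nonnegative observables satisfy $\langle O'\rangle\le\kappa\langle O\rangle$ in every sector, then

$$[O']\le4\kappa[O]+C\mathcal D^0_{\rm window}.$$

To see this, compare $\psi$ twice with its sector mean and use the Poincaré inequality of the finite connected window. Driven rates are at most three times the undriven ones, and $\mathcal D^0\le CEJ$ by (11) and (16). Summing over bonds,

$$X\le C_0Y/M+CEJ,\qquad X'\le C_0Y+CEJ,$$

where $C_0\ge1$ is an absolute integer and $C$ depends on $M$ and $U$.

For small $E$, (18) and (19) become

$$J\le8C_0EY/M+8L,\qquad EY\le4L+8C_0J .$$

With $M=128C_0^2$ we get $J\le20L$, which is (C).

In summary, the two-dimensional ROM has no critical current at any positive temperature, and its small-drive relaxation time $\tau_\delta$ is of order $L^2$. The two time scales invoked in [2] also acquire rigorous bounds. If a fixed fraction of the bonds is mobile, (1) and (2) enforce Ohmic bounds after a time of order $(T/I)^2$, whatever the size and history. The Bean profile survives until at least a time of order $\min\{L^2,LT/I\}$, which is far longer when $LI\gg T$.

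Some limits should be stressed. Our Arrhenius constants are much too small to estimate the voltages simulated at $T=0.1$. We bound the response and the retention of the profile, but do not derive the precise matching of voltage curves across a pause. For independent random pins with $LI\gg T$, we have not proved that the mobile fraction stays positive; by (C), this cannot follow from boundedness of the pinning alone. Three-dimensional flux lines lie outside the model.
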